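\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sacks}{\mathbb{S}}
\newcommand{\aT}{\mathfrak{a}_{T}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\forces}{\Vdash}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\stem}{stem}
\DeclareMathOperator{\cov}{cov}

\title[Sacks-indestructible partitions]{A short construction of a
Sacks-indestructible partition of the Baire space into compact sets}
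\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Fischer and Schembecker: under CH there
is a maximal almost disjoint family of finitely splitting trees, or
equivalently a partition of the Baire space into compact sets, which is
indestructible by countable support products and iterations of Sacks forcing
of every length. The proof uses ordinary fusion only and needs no continuous
reading of names. It also shows that the same family survives every
strategically bounding forcing.
\end{abstract}

\section{Introduction}

Given a partition of a Polish space into compact sets, we may reinterpret its
pieces in a forcing extension. They remain disjoint, and we want to know
whether they still cover the space. For the Baire space $\omega^\omega$, such a
partition is the same thing as a maximal almost disjoint family of finitely
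splitting trees (a maximal a.d.f.s.\ family), and the question is whether this
family remains maximal. The least size of such a family is denoted by $\aT$.

Let us recall what is known. Miller \cite{miller} showed that any partition of
$2^\omega$ into $\aleph_1$ closed sets can be destroyed by a proper forcing,
and so obtained a model of $\aT=\aleph_2$. His forcing is even
$\omega^\omega$-bounding, see \cite{spinas}. In the other direction, Newelski
\cite{newelski} forced a partition which survives products of Sacks forcing.
Fischer and Schembecker answered Question~2 of \cite{newelski} with the
following result, which is Theorem~4.17 in the arXiv version of \cite{FS}.

\begin{theorem*}[CH]
Some a.d.f.s.\ family is maximal in every extension by a countable support
product or iteration of Sacks forcing, whatever its length.
\end{theorem*}

The difficulty is that a recursion of length $\omega_1$ has to take care of a
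proper class of forcings and names. The proof in \cite{FS}, and its
generalization in \cite{FSuniversal}, deal with this by the method of Fischer
and Schrittesser \cite{FSchr}. One first builds a family which is
indestructible by the countable product $\Sacks^{\aleph_0}$. Then a name for a
longer product or iteration is read by a continuous function, using names for
homeomorphisms between the coordinates of a condition and $2^\omega$. Finally,
a condition of $\Sacks^{\aleph_0}$ is pulled back along these homeomorphisms,
and $\Pi^1_1$-absoluteness is applied.

The proof given here needs none of these steps. One step of a fusion confines a
name $\dot f$ to a finite union of basic open sets, and there are only
countably many such unions. So we can prepare one fusion step for each possible
outcome, before knowing which compact sets have to be avoided. Repeating this
and then forgetting the conditions leaves a countable tree of outcomes. There
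are only continuum many such trees, and we diagonalize against them.

The device of keeping one witness for each of countably many outcomes is
borrowed from Scheepers' proof \cite{scheepers} of Telg\'arsky's theorem on the
Menger game. The surrounding recursion is of the usual kind, as in
\cite{hrusak} and \cite{FS}. The fusion lemmas are classical, see \cite{BL} for
iterations and \cite{baumgartner} for products.

Section~2 fixes notation and, to keep the paper self-contained, proves the two
fusion lemmas. Section~3 contains the proof of the theorem above (see
Theorem~\ref{main}). In Section~4 we observe that the argument gives more (see
Theorem~\ref{general}):

\begin{theorem*}[CH]
Some a.d.f.s.\ family is maximal in every extension by a strategically bounding
forcing.
\end{theorem*}

The closest earlier result is the analogous theorem for mad families, due to
Guzm\'an and Hru\v{s}\'ak \cite[Proposition~4.4 and Corollary~4.7]{GH}. The
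results of \cite{FS} on the spectrum of $\aT$ and on ultrapowers are not
treated here.

\section{Preliminaries}

A tree $T\subseteq\omega^{<\omega}$ is \emph{finitely splitting} iff it is
non-empty and every node has at least one, but only finitely many, immediate
successors. The sets of branches $[T]$ of such trees are exactly the non-empty
compact subsets of $\omega^\omega$.

\begin{definition}
An \emph{a.d.f.s.\ family} is a set $\T$ of finitely splitting trees which are
pairwise almost disjoint, i.e.\ have pairwise finite intersections. It is
\emph{maximal} iff no a.d.f.s.\ family properly contains it.
\end{definition}

By K\"onig's lemma, finitely splitting trees $S$ and $T$ are almost disjoint
iff $[S]\cap[T]=\emptyset$. Hence $\T$ is maximal iff the sets $[T]$ for
$T\in\T$ cover $\omega^\omega$.

\begin{definition}
Sacks forcing $\Sacks$ is the set of perfect subtrees of $2^{<\omega}$, ordered
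by inclusion. Let $S,T\in\Sacks$.
\begin{enumerate}
\item $\stem(T)$ is the least splitting node of $T$.
\item $T*\emptyset=T$, and for $u\in2^{<\omega}$ and $i<2$ the tree
$T*(u\concat i)$ consists of the nodes of $T*u$ which are comparable with
$\stem(T*u)\concat i$.
\item $S\leq_n T$ iff $S*u\subseteq T*u$ for all $u\in 2^n$. Equivalently,
$S\subseteq T$ and both trees have the same first $n$ splitting levels.
\end{enumerate}
\end{definition}

Let $\PP$ be the countable support iteration or product of $\Sacks$ of length
$\lambda$. A condition $p$ has countable domain, and we read $p(\alpha)$ as
$2^{<\omega}$ outside of it. We use the language of iterations. For products,
$p(\alpha)$ is a tree instead of a name, and phrases such as
``$p\restr\alpha$ forces'' are to be omitted. For finite $F\subseteq\lambda$ we
write $q\leq_{F,n}p$ iff $q\leq p$ and
$q\restr\alpha\forces q(\alpha)\leq_n p(\alpha)$ for all $\alpha\in F$. This
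relation is transitive.

\begin{lemma}\label{fusion}
Assume $p_{n+1}\leq_{F_n,n}p_n$ for all $n<\omega$, where the finite sets $F_n$
increase and $\bigcup_nF_n=\bigcup_n\dom(p_n)$. Then the $p_n$ have a common
lower bound.
\end{lemma}

\begin{proof}
We define $q$ with domain $\bigcup_nF_n$ by recursion, so that
$q\restr\alpha\leq p_n\restr\alpha$ for all $n$. For $\alpha\in\dom(q)$, the
condition $q\restr\alpha$ then forces that the trees $p_n(\alpha)$ decrease and
that $p_{n+1}(\alpha)\leq_np_n(\alpha)$ for all large $n$. So each splitting
level is eventually constant, and the intersection of these trees is perfect.
Let $q(\alpha)$ name this intersection.
\end{proof}

\begin{lemma}\label{finite}
Let $X$ be a set and $p\forces\dot x\in\check X$. For all finite
$F\subseteq\lambda$ and $n<\omega$ there are $q\leq_{F,n}p$ and a finite
$A\subseteq X$ such that $q\forces\dot x\in\check A$.
\end{lemma}

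\begin{proof}
For $\sigma:F\to2^n$, let $p*\sigma$ be obtained from $p$ by replacing
$p(\alpha)$ with $p(\alpha)*\sigma(\alpha)$ for all $\alpha\in F$. Note that
$q\leq_{F,n}p$ implies $q*\sigma\leq p*\sigma$. The finitely many conditions
$p*\sigma$ are predense below $p$. Indeed, given $r\leq p$, treat the
$\alpha\in F$ one at a time: strengthen $r\restr\alpha$ to decide some
$\sigma(\alpha)\in2^n$ such that $r(\alpha)$ is compatible with
$p(\alpha)*\sigma(\alpha)$, and shrink $r(\alpha)$ to a subtree of the latter.

Next, for every $r\leq p*\sigma$ there is $p'\leq_{F,n}p$ with
$p'*\sigma\leq r$. Let
\[
p'(\alpha)=
\begin{cases}
r(\alpha)\cup\bigcup\{p(\alpha)*u\mid u\in2^n,\ u\neq\sigma(\alpha)\}
   &\text{if }\alpha\in F,\\
r(\alpha)&\text{otherwise.}
\end{cases}
\]
For iterations, this formula is to be used if $r\restr\alpha$ is in the generic
filter, and $p'(\alpha)=p(\alpha)$ if it is not. Then $p'\leq_{F,n}p$. By
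induction on $\alpha$ we get $(p'*\sigma)\restr\alpha\leq r\restr\alpha$, since
this inequality implies that $(p'*\sigma)\restr\alpha$ forces
$(p'*\sigma)(\alpha)=r(\alpha)$.

Apply this to each $\sigma$ in turn, always choosing an $r$ which decides
$\dot x$. We obtain $q\leq_{F,n}p$ such that every $q*\sigma$ decides $\dot x$.
As the $q*\sigma$ are predense below $q$, the set $A$ of decided values is as
required.
\end{proof}

\section{A Sacks-indestructible maximal a.d.f.s.\ family}

We first introduce the countable objects against which we will diagonalize.

\begin{definition}
Let $\A_n$ be the countable set of all finite $A\subseteq\omega^{<\omega}$
whose members have length at least $n$. For $A\in\A_n$ let $U_A$ be the set of
all $f\in\omega^\omega$ which extend a member of $A$.
\begin{enumerate}
\item A \emph{scheme} is a set $R\subseteq\bigcup_{m<\omega}\prod_{n<m}\A_n$
closed under initial segments. A \emph{branch} of $R$ is a sequence
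$b\in\prod_{n<\omega}\A_n$ with $b\restr m\in R$ for all $m$.
\item For such a $b$, let $S_b$ be the tree of all $t\in\omega^{<\omega}$
which, for every $n$, are comparable with some member of $b(n)$. Let $T_b$ be
the set of nodes with infinitely many extensions in $S_b$.
\end{enumerate}
\end{definition}

Level $n$ of $S_b$ is finite, as it consists of initial segments of members of
$b(n)$. So $T_b$ is either empty or finitely splitting, and
\[
[T_b]=[S_b]=\bigcap_{n<\omega}U_{b(n)}.
\]
The definitions of $S_b$ and $T_b$ are absolute, so this equation holds in
every forcing extension as well.

\begin{lemma}\label{key}
Let $\PP$ be a countable support product or iteration of Sacks forcing, let
$p\in\PP$, and let $\dot f$ be a name for an element of $\omega^\omega$. Then
there is a scheme $R\neq\emptyset$ such that:
\begin{enumerate}
\item For every branch $b$ of $R$, some $q\leq p$ forces $\dot f\in[T_b]$.
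\item For every $s\in R$ and every tree $T$ with $p\forces\dot f\notin[T]$,
there is $A$ such that $s\concat A\in R$ and $A\cap T=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each condition, fix an enumeration of its domain in order type at most
$\omega$. We define $R$ level by level, together with conditions $p_s\leq p$
for $s\in R$, starting with $\emptyset\in R$ and $p_\emptyset=p$. Let $s\in R$
have length $n$, and let $F_s$ consist of the first $n$ elements of each
$\dom(p_{s\restr i})$ for $i\leq n$. For $A\in\A_n$ put
\[
s\concat A\in R\quad\text{iff}\quad
\text{some }q\leq_{F_s,n}p_s\text{ forces }\dot f\in U_A,
\]
and in this case let $p_{s\concat A}$ be one such $q$.

(1) By Lemma~\ref{fusion} the conditions $p_{b\restr n}$ have a lower bound. It
forces $\dot f\in\bigcap_nU_{b(n)}=[T_b]$.

(2) Let $n=|s|$. The condition $p_s$ forces that $\dot f$ has an initial
segment in $X=\{t\in\omega^{<\omega}\setminus T\mid |t|\geq n\}$. Apply
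Lemma~\ref{finite} to a name for the shortest one. This gives a finite
$A\subseteq X$ and $q\leq_{F_s,n}p_s$ forcing $\dot f\in U_A$, so
$s\concat A\in R$.
\end{proof}

\begin{theorem}[CH]\label{main}
There is a maximal a.d.f.s.\ family which stays maximal in every extension by a
countable support product or iteration of Sacks forcing of any length.
\end{theorem}

\begin{proof}
Schemes are subsets of one countable set, so by CH we can list them as
$\langle R_\alpha\mid\alpha<\omega_1\rangle$. We build an increasing sequence
of countable a.d.f.s.\ families $\T_\alpha$, starting with
$\T_0=\{2^{<\omega}\}$ and taking unions at limits. If $R_\alpha$ has a branch
$b$ such that $T_b$ is non-empty and almost disjoint from all members of
$\T_\alpha$, choose one and let $\T_{\alpha+1}=\T_\alpha\cup\{T_b\}$. Otherwise
let $\T_{\alpha+1}=\T_\alpha$. Set $\T=\bigcup_{\alpha<\omega_1}\T_\alpha$.

Let $\PP$ be one of the forcings in question, and suppose that some $p\in\PP$
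forces $\dot f\notin[T]$ for all $T\in\T$. Let $R_\alpha$ be a scheme given by
Lemma~\ref{key}, and write $\T_\alpha=\{T^n\mid n<\omega\}$. Using (2)
repeatedly, choose a branch $b$ of $R_\alpha$ with $b(n)\cap T^n=\emptyset$ for
all $n$. Then $[T_b]\subseteq U_{b(n)}$ is disjoint from $[T^n]$ for every $n$,
and $T_b\neq\emptyset$ by (1). Hence at stage $\alpha$ we added $T_c$ to $\T$
for some branch $c$ of $R_\alpha$. By (1), some $q\leq p$ forces
$\dot f\in[T_c]$, a contradiction.

Thus $\T$ is maximal in the extension, and therefore also in the ground model.
\end{proof}

The version for the Cantor space, which is used in \cite{FS} to answer
Newelski's question, needs no second construction.

\begin{corollary}[CH]\label{cantor}
There is a partition of $2^\omega$ into nowhere dense closed sets which remains
a partition after forcing with any countable support product or iteration of
Sacks forcing.
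\end{corollary}

\begin{proof}
Let $Q\subseteq2^\omega$ be the set of eventually zero sequences. In every
model, $h(f)=0^{f(0)}10^{f(1)}1\cdots$ defines a homeomorphism of
$\omega^\omega$ onto $2^\omega\setminus Q$. Take the images under $h$ of the
sets $[T]$ for $T\in\T$, together with the singletons from $Q$. These sets are
compact, and they are nowhere dense because $Q$ is dense. By Theorem~\ref{main}
they cover $2^\omega$ in the extension as well.
\end{proof}

\section{Strategically bounding forcings}

Sacks forcing entered the proof of Theorem~\ref{main} only through
Lemma~\ref{key}. That lemma holds for the following class of forcings, which is
studied in \cite{GH}.

\begin{definition}
Let $\PP$ be a forcing and $p\in\PP$. In round $n<\omega$ of the
\emph{bounding game} below $p$, player~I plays a set $D_n$ which is open dense
below $p$, and player~II answers with a finite $B_n\subseteq D_n$. Player~II
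wins iff there is $q\leq p$ below which every $B_n$ is predense. We call $\PP$
\emph{strategically bounding} iff II has a winning strategy below every $p$.
\end{definition}

\begin{theorem}[CH]\label{general}
The family $\T$ from Theorem~\ref{main} stays maximal after every strategically
bounding forcing. In particular, every such forcing forces $\aT=\aleph_1$.
\end{theorem}

\begin{proof}
It suffices to prove Lemma~\ref{key} for a strategically bounding $\PP$. Fix a
winning strategy for II below $p$. To each $s\in R$ we attach a position
$\pi_s$, reached after $|s|$ rounds played according to this strategy. For
$A\in\A_{|s|}$, put $s\concat A\in R$ iff I has a move at $\pi_s$ such that all
members of II's answer force $\dot f\in U_A$. In this case choose one such
move, and let $\pi_{s\concat A}$ be the resulting position.

Along a branch $b$ the positions form a play won by II, which gives (1). For
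(2), let I play at $\pi_s$ the open dense set of all $r\leq p$ which force
$t\subseteq\dot f$ for some fixed $t\notin T$ of length at least $|s|$. Picking
one such $t$ for each member of II's answer gives the required set $A$.
\end{proof}

\begin{remark}
For the existence of the indestructible family, CH can be weakened to
$\cov(\M)=\cont$. List the schemes in order type $\cont$. By (2), for each
$T\in\T_\alpha$ the nodes having an entry disjoint from $T$ are dense in the
countable tree $R_\alpha$. As $|\T_\alpha|<\cov(\M)$, some branch $b$ meets all
of these dense sets, and the proof continues as before.
\end{remark}

\begin{remark}
Theorem~\ref{general} does not extend to all proper $\omega^\omega$-bounding
forcings, since Miller's forcing destroys the partition of
Corollary~\ref{cantor}. In particular, Miller's forcing for this partition is
not strategically bounding. Mad families behave differently: Pelayo-G\'omez
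\cite{pelayo} recently showed that under $\mathfrak{d}=\aleph_1$ one mad family
survives all $\omega^\omega$-bounding forcings.
\end{remark}

\end{document}
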